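\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,times,a4wide}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Gr}{G_{\mathrm{ret}}}
\newcommand{\Ga}{G_{\mathrm{adv}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title[Failure of Worldline Quantum Energy Inequalities]{Failure of Worldline Quantum Energy Inequalities in the $\phi^4_3$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eveson and Fewster showed that the energy density of a free massive scalar field cannot stay below an exponentially small negative value throughout a long interval of time. We show that, in three spacetime dimensions, an arbitrarily weak interaction $\lambda\phi^4/4$ destroys this bound and every other state-independent Quantum Energy Inequality along inertial worldlines. For the weakly coupled $\phi^4_3$ model, and any stress tensor of canonical dimension for it, we construct states of energy $E\to\infty$ and angular momentum $l$ whose energy density on the symmetry axis is asymptotic to $-3\lambda E\,\delta(t)/(16\pi(4l^2-1))$. The proof is non-perturbative. All the required properties of the field are derived from known constructive results; the stress tensor is specified axiomatically and is not constructed here.
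\end{abstract}
\maketitle

\section{Introduction}

The energy density of a quantum field cannot be non-negative in all states~\cite{EGJ65}. Quantum Energy Inequalities (QEIs) assert that its time averages are nevertheless bounded below. Write $\rho(t)=T_{00}(t,\mathbf 0)$ for the energy density along an inertial worldline. The minimally coupled free scalar field of mass $m$ in $d$ dimensions obeys~\cite{FR97,FE98}
\begin{equation}\label{eq:FE}
\int\d t\,g(t)^2\ip{\rho(t)}_\psi\ge -C_d\int_m^\infty\d u\,u^d|\widehat g(u)|^2
\end{equation}
for all Hadamard states $\psi$ and real $g\in C_0^\infty(\R)$. Eveson and Fewster~\cite{EF07} deduced that, on an interval $I$ of length $\tau_0$,
\begin{equation}\label{eq:EF}
\sup_{t\in I}\ip{\rho(t)}_\psi\ge-\mathcal Q(m,\tau_0),
\end{equation}
where $\mathcal Q$ is of order $m^d(m\tau_0)^{1/2}\e^{-m\tau_0/2}$ for large $m\tau_0$. Such bounds are used to constrain exotic spacetimes, so it matters whether they survive interaction.

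In two dimensions there is good evidence that they do. State-independent QEIs are known for conformal theories~\cite{FH05} and the massive Ising model~\cite{BCF13}; see also~\cite{FC22} for the sine-Gordon model. Much less is known in higher dimensions, where the general results concern other composite fields~\cite{BF09} or the null energy~\cite{FlR25}. The closest earlier work is that of Olum and Graham~\cite{OG03}. By a one-loop calculation they found a static negative energy density near a domain wall in a two-field model in $d=3$. This tells against bounds which tend to zero at long sampling times, and has led to doubts about state-independent bounds in general~\cite[Sec.~5.2]{F12}. Their energy density is finite, however, and so is compatible with \eqref{eq:FE} and \eqref{eq:EF} once a constant is subtracted from the right-hand sides. Unbounded negative averages are known for nonminimal coupling~\cite{FO08}, where the classical energy density is already indefinite, and for spatial or null averaging~\cite{FHR02,FR03}.

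We show here that no modification of the right-hand sides will do, even in the simplest interacting model with positive classical energy density. By a \emph{stress tensor of dimension three} we mean a local, covariant, conserved symmetric tensor field which generates time translations and is $O(E^3)$ on states of energy at most $E$. The precise definition is in Sec.~\ref{sect:reduction}.

\begin{theorem}
Let $\phi$ be the field of the $\phi^4_3$ model with interaction $\lambda\phi^4/4$, where $\lambda/m>0$ is sufficiently small, and let $T_{\mu\nu}$ be any stress tensor of dimension three for it. For every sufficiently large integer $l$ there are unit vectors $\psi_n=\phi(f_n)\Omega$ of angular momentum $l$, each of bounded energy, whose mean energies $E_n$ tend to infinity and which satisfy
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1{E_n}\int\d t\,w(t)\ip{\rho(t)}_{\psi_n}=-c_l\,w(0),
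\qquad c_l=\frac{3\lambda}{16\pi(4l^2-1)},
\end{equation}
for all $w\in C_0^\infty(\R)$. The same holds in any Wightman theory with the properties \textup{(A1)--(A3)} of Sec.~\ref{sect:reduction}.
\end{theorem}

\begin{corollary}
For every nonzero real $g\in C_0^\infty(\R)$, the average $\int\d t\,g(t)^2\rho(t)$ is unbounded below. For every bounded interval $I$ and every $C>0$ there is a mixed state of bounded energy with $\ip{\rho(t)}\le-C$ for all $t\in I$.
\end{corollary}

The first statement follows by taking $w=g^2$, with the origin of time chosen so that $g(0)\neq0$. For the second, mix the time translates of $\psi_n$ with a probability density $w\in C_0^\infty(\R)$ which is positive on $\overline I$. Convergence of distributions is uniform on compact sets of test functions, so the resulting energy density is $-E_n(c_lw(t)+o(1))$, uniformly on $I$.

To our knowledge the stress tensor of $\phi^4_3$ has not been constructed non-perturbatively, and we do not construct it. The theorem applies to the outcome of any construction with the canonical dimension. It assumes no formula for $T_{\mu\nu}$ and no expansion of its correlation functions.

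The plan is as follows. Sec.~\ref{sect:reduction} uses locality to express the energy density through a commutator with the nonlinear term of the field equation. Its leading behaviour is evaluated in Sec.~\ref{sect:leading}. The main difficulty is that the sampling time is infinitely long compared with the wavelength $1/E_n$, so that short-distance asymptotics do not suffice. This is dealt with in Sec.~\ref{sect:late}, and the pieces are assembled in Sec.~\ref{sect:sum}. Sec.~\ref{sect:example} verifies (A1)--(A3) for $\phi^4_3$, and Sec.~\ref{sect:remarks} discusses the physical mechanism.

\section{Reduction to a commutator}\label{sect:reduction}

Let $\phi$ be a hermitian scalar Wightman field in $2+1$ dimensions, with vacuum $\Omega$ and Hamiltonian $H$. The signature is $(+,-,-)$ and $\widehat f(p)=\int\d^3x\,\e^{\i p\cdot x}f(x)$. Let $P_E$ be the spectral projection of $H$ onto $[0,E]$, and put
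\[
\|\Psi\|_s=\|(1+H)^s\Psi\|,\qquad |f|_K=\max_{|\alpha|\le K}\sup_x(1+|x|)^K|\partial^\alpha f(x)|.
\]
A vector is \emph{smooth} if all its norms $\|\cdot\|_s$ are finite. Following~\cite{FH81}, a \emph{pointlike field of exponent $\kappa$} is a form $A=A(0)$ with $\|P_EAP_E\|\le CE^\kappa$ for $E\ge1$, together with its translates $A(x)$. Dyadic decomposition in energy gives the standard estimates
\begin{equation}\label{eq:pointlike}
|\ip{\Phi,A(x)\Psi}|\lesssim\|\Phi\|_{\kappa+1}\|\Psi\|_{\kappa+1},\qquad
\|A(f)\Psi\|_s\lesssim|f|_K\|\Psi\|_{s+\kappa+1},
\end{equation}
where $K$ depends only on $s$ and $\kappa$, and the constants only on these and $C$.

A \emph{stress tensor of dimension three} is a symmetric, hermitian, Lorentz covariant, conserved tensor $T_{\mu\nu}$ of pointlike fields of exponent $3$. It is required to commute with $\phi$ at spacelike separation and to satisfy
\begin{equation}\label{eq:generator}
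\int\d^2\bx\,[T_{00}(0,\bx),\phi(f)]=[H,\phi(f)]\qquad(f\in C_0^\infty),
\end{equation}
both in the sense of forms on smooth vectors.

For $0<\eps\le1$ define rescaled quantities
\[
\phi^\eps(x)=\eps^{1/2}\phi(\eps x),\quad T^\eps_{\mu\nu}(x)=\eps^3T_{\mu\nu}(\eps x),\quad H^\eps=\eps H,\quad j^\eps=\eps^{-1}\Box\phi^\eps.
\]
For these, $P_E$ and $\|\cdot\|_s$ refer to $H^\eps$. Let $\phi^\circ$ be the massless free field. Let $\Sw_0$ be the space of Schwartz functions with integral zero; these are divergences of Schwartz vector fields. If $A$ is a polynomial in fields smeared with functions in $\Sw_0$, write $A^\eps$ and $A^\circ$ for its values on $\phi^\eps$ and $\phi^\circ$. We say that $\Psi^\eps$ \emph{converges} to a Fock vector $\Psi$ if, for every $s$ and every $\delta>0$, some such $A$ satisfies
\[
\|\Psi-A^\circ\Omega\|_s<\delta,\qquad\limsup_{\eps\to0}\|\Psi^\eps-A^\eps\Omega\|_s<\delta.
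\]
The properties of $\phi$ that we use are these.
\begin{itemize}
\item[(A1)] $\phi$ is pointlike, and its derivatives, smeared at time zero with a function $h$ on $\R^2$, obey $\|P_E\,\partial_\mu\phi(0,h)P_E\|\le CE^{1/2}\|h\|_{L^2}$ for $E\ge1$.
\item[(A2)] The K\"all\'en--Lehmann measure $\nu$ of $\phi$, in the squared mass $s$, obeys $\int_0^{M^2}s^2\,\d\nu(s)\le CM^2$ for $M\ge1$.
\item[(A3)] As $\eps\to0$, $\ip{\Omega,A^\eps\Omega}\to\ip{\Omega,A^\circ\Omega}$ for all $A$. For some $\lambda>0$ and all $k\in\Sw$, $j^\eps(k)\Omega$ converges to $-\lambda\,{:}\phi^{\circ3}{:}(k)\Omega$.
\end{itemize}

From now until the end of Sec.~\ref{sect:late} we use rescaled quantities and usually omit the superscript. \emph{Constants implied by $\lesssim$ never depend on $\eps$.} The bounds on $T_{\mu\nu}$ and in (A1) now hold for $E\ge\eps$, with unchanged constants. Taking $\widehat h=1$ for $|\bp|\le2E$ shows that $\partial_\mu\phi$ and $\Box\phi$ have exponents $3/2$ and $5/2$, uniformly in $\eps$. Hence $\phi(f)$ obeys uniform estimates of the form \eqref{eq:pointlike} when $f\in\Sw_0$. If $\widehat g$ is supported in a fixed compact set avoiding $\bp=0$, then (A1) also gives, for fixed $E$,
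\begin{equation}\label{eq:L2}
\|\phi(g)P_E\|\lesssim\int\d x^0\,\|g(x^0,\cdot)\|_{L^2}.
\end{equation}
Property (A2) becomes $\int_0^\sigma s^2\,\d\nu\lesssim\eps^2\sigma$ for $\sigma\ge\eps^2$. It follows that
\begin{equation}\label{eq:KL}
\|j(0)\Omega\|_{-2}\lesssim1,\qquad\int\min(1,t^2s^2)\,\d\nu(s)\lesssim\eps^2t\quad(0<t\le\eps^{-2}),
\end{equation}
and hence that $\|j(k)\Omega\|_s\lesssim|k|_K$ with $K=K(s)$.

Let $\Gr,\Ga$ be the retarded and advanced inverses of $\Box$, and put $G=\Gr-\Ga$. The following is a pointlike version of the usual time-slice argument.

\begin{lemma}\label{lem:local}
For every $K$ there is $K'$ with the following property. Suppose that $f\in\Sw$ and that all derivatives of $Gf$ of order at most $K+2$ vanish at $0$. Then there is a rapidly decreasing $k\in C^{K+2}$, with $|k|_{K+2}\lesssim|f|_{K'}$, such that
\[
D(f)=D(\Box k)
\]
for every distribution $D$ which is continuous in $|\cdot|_K$ and supported in $\{x^2\ge0\}$. Away from $0$, $k$ equals $\Gr f$ near the closed past cone and $\Ga f$ near the closed future cone.
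\end{lemma}

\begin{proof}
Let $\chi_\pm$ be smooth away from $0$, homogeneous of degree zero, supported in $\{\pm x^0\ge|\bx|/2\}$ and equal to $1$ near $\{\pm x^0\ge|\bx|\}\setminus\{0\}$. Let $v$ be $\Gr f$ times a fixed compactly supported cutoff equal to $1$ near $0$, and set
\[
k=v+\chi_-(\Gr f-v)+\chi_+(\Ga f-v).
\]
Near $0$ this is $v-\chi_+Gf$, which is $C^{K+2}$. The functions $\Gr f$ and $\Ga f$ decrease rapidly, with their derivatives, on the supports of $\chi_-$ and $\chi_+$ respectively. This gives the bound. Finally, $f-\Box k$ and its derivatives up to order $K$ vanish on $\{x^2\ge0\}$, so $D$ annihilates it~\cite[Thm.~2.3.3]{H90}.
\end{proof}

We say that a function has \emph{angular momentum $l$} if it depends on the polar angle $\vartheta$ of $\bx$ through a factor $\e^{\i l\vartheta}$. If such a function is smooth, its derivatives of order less than $l$ vanish on the axis $\bx=0$.

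\begin{lemma}\label{lem:comm}
There are integers $K'$ and $l_0$, independent of $\eps$, such that:
\begin{itemize}
\item[(i)] $\|[j(0),\phi(g)]\Omega\|_{-6}\lesssim|g|_{K'}$ for all $g\in\Sw$.
\item[(ii)] Fix $f\in\Sw_0$ and put $\psi=\phi(f)\Omega$. If $g\in\Sw$ has angular momentum $l\ge l_0$, then
\[
\ip{\psi,[\rho(t),\phi(g)]\Omega}=\eps\ip{\psi,[\rho(t),j(k)]\Omega},
\]
where $k$ is obtained from $g$ by Lemma~\ref{lem:local} with vertex $(t,\mathbf 0)$. The modulus of this expression is $\lesssim\eps(1+|t|)^{K'}|g|_{K'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $D(y)=\ip{\Phi,[j(0),\phi(y)]\Omega}$, with $\Phi$ smooth. This is supported in $\{y^2\ge0\}$, and is continuous in a norm $|\cdot|_K$ with $K$ independent of $\eps$ and $\Phi$. Since $\Box\phi=\eps j$, the estimates \eqref{eq:pointlike} and \eqref{eq:KL} give, for $K$ large enough,
\[
|D(\Box k)|=|\ip{\Phi,(\Box\phi)(0)\,j(k)\Omega}-\ip{\Phi,(\Box\phi)(k)\,j(0)\Omega}|\lesssim\|\Phi\|_6|k|_K.
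\]
Every finite jet at $0$ of a smooth solution of the wave equation is the jet of some $Gg_-$ with $\widehat g_-\in C_0^\infty(\{p^0<0\})$. This is because a polynomial vanishing on the negative light cone is divisible by $p^2$. We may therefore choose $g_-$ in a fixed finite-dimensional space, linearly and continuously in $g$, so that Lemma~\ref{lem:local} applies to $g-g_-$. It remains to bound $D(g_-)$. As $\phi(g_-)\Omega=0$, this equals $-\ip{\Phi,\phi(g_-)j(0)\Omega}$, which obeys the required bound because $g_-\in\Sw_0$.

(ii) Write $j(k)\psi=\phi(f)j(k)\Omega+\int\d^3x\,k(x)[j(x),\phi(f)]\Omega$. By (i), $\|j(k)\psi\|_{-6}\lesssim|k|_K$ for some $K$ independent of $f$. Powers of $H$ act on this vector by differentiating $k$ and $f$, so the same holds for $\|j(k)\psi\|_4$ with a larger $K$. Hence
\begin{equation}\label{eq:uniform}
|\ip{\psi,\rho(t)j(k)\Omega}|+|\ip{\psi,j(k)\rho(t)\Omega}|\lesssim|k|_K .
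\end{equation}
Enlarge $K$ so that $y\mapsto\ip{\psi,[\rho(t),\phi(y)]\Omega}$ is continuous in $|\cdot|_K$. Since $Gg$ has angular momentum $l$, Lemma~\ref{lem:local} applies when $l\ge l_0=K+3$.
\end{proof}

We now choose the states. Fix $l\ge l_0$, write $\omega=p^0-|\bp|$, and let $\vartheta$ be the polar angle of $\bp$. Fix an even $\chi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $0<\sigma_0\le1/4$ define $f$ and $\psi$ by
\begin{equation}\label{eq:state}
\widehat f(p)=b(|\bp|)\,\e^{\i l\vartheta}\chi(\omega/\sigma_0),\qquad\psi=\phi^\eps(f)\Omega .
\end{equation}
Here $b\in C_0^\infty(1,2)$ is normalised so that $\psi^\circ=\phi^\circ(f)\Omega$ is a unit vector. The vector $\psi^\circ$ does not depend on $\sigma_0$. Its wavefunction has the form
\begin{equation}\label{eq:u}
u(y)=\ip{\Omega,\phi^\circ(y)\psi^\circ}=\frac{\e^{\i l\vartheta}}{\sqrt{4\pi}}\int\d E\,a(E)\e^{-\i Ey^0}J_l(E|\by|),\qquad\int\d E\,|a|^2=1,
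\end{equation}
and its mean energy is $\bar E=\int\d E\,E|a|^2$. Put
\[
\Gamma^\eps(t)=\eps^{-1}\ip{\psi,[\rho^\eps(t),\phi^\eps(f)]\Omega}.
\]
The unscaled energy density $\rho^1$ satisfies $\int\d t\,w(\eps t)\rho^\eps(t)=\eps^2\int\d t\,w(t)\rho^1(t)$. Applied to $\Omega$, this gives a vector of norm $O(\eps^2)$. Therefore
\begin{equation}\label{eq:reduction}
\eps\int\d t\,w(t)\ip{\psi,\rho^1(t)\psi}=\int\d t\,w(\eps t)\Gamma^\eps(t)+O(\eps),
\end{equation}
and our task is to control $\Gamma^\eps$ for times up to order $1/\eps$.

\section{Evaluation of the leading term}\label{sect:leading}

Take limits as $\eps\to0$ along an arbitrary ultrafilter, and define a form on Fock space by $\ip{A^\circ\Omega,T^\circ_{\mu\nu}B^\circ\Omega}=\lim\ip{A^\eps\Omega,T^\eps_{\mu\nu}B^\eps\Omega}$. The energy bound on $T^\eps_{\mu\nu}$ holds for $E\ge\eps$, so
\begin{equation}\label{eq:limitbound}
|\ip{\Phi,T^\circ_{\mu\nu}\Psi}|\le CE^3\|(1+H/E)^4\Phi\|\,\|(1+H/E)^4\Psi\|\qquad\text{for all }E>0.
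\end{equation}
Thus $T^\circ_{\mu\nu}$ is well defined, extends to smooth vectors, and gives the limit of the matrix elements of $T^\eps_{\mu\nu}$ between convergent families. It inherits symmetry, covariance, conservation and \eqref{eq:generator}. We identify it by an argument in the spirit of~\cite{E63}.

\begin{lemma}\label{lem:limit}
$T^\circ_{\mu\nu}$ is the minimally coupled tensor ${:}\partial_\mu\phi^\circ\partial_\nu\phi^\circ-\tfrac12\eta_{\mu\nu}(\partial\phi^\circ)^2{:}$.
\end{lemma}

\begin{proof}
The normal-ordered expansion of $T^\circ$ is determined by the symmetric multilinear forms
\[
\tau_n(f_1,\dots,f_n)=\ip{\Omega,[\cdots[T^\circ,\phi^\circ(f_1)],\dots,\phi^\circ(f_n)]\Omega},\qquad f_i\in\Sw_0 .
\]
Suppose that $Gf_1$ vanishes to high enough order at $0$. Before taking the limit, Lemma~\ref{lem:local} lets us replace $\phi^\eps(f_1)$ by $(\Box\phi^\eps)(k)$. The result is bounded by a constant times $|k|_K$ uniformly in $\eps$, and $\Box\phi^\circ=0$, so $\tau_n=0$. Hence $\tau_n$ depends only on finitely many derivatives of the $Gf_i$ at $0$. In other words, the $n$th term of $T^\circ$ is a finite sum of Wick monomials of degree $n$ in $\phi^\circ$ and its derivatives.

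Dilate the $f_i$ to energy scale $E$. A monomial with $q$ derivatives then scales as $E^{n/2+q}$, so \eqref{eq:limitbound} forces $n/2+q=3$. The case $n=4$ would require an invariant tensor of rank three symmetric in two indices, and there is none. The case $n=6$ gives $\eta_{\mu\nu}{:}\phi^{\circ6}{:}$, which is not conserved. For $n=2$, covariance and conservation leave
\[
T^\circ_{\mu\nu}=\alpha\,{:}\partial_\mu\phi^\circ\partial_\nu\phi^\circ-\tfrac12\eta_{\mu\nu}(\partial\phi^\circ)^2{:}+\xi(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box){:}\phi^{\circ2}{:},
\]
and \eqref{eq:generator} gives $\alpha=1$.

To see that $\xi=0$, fix a real classical solution $v$ whose data have Fourier transforms in $C_0^\infty(\R^2\setminus\{0\})$, with $\nabla^2v(0)\neq0$. Let $v_R$ be the solution with zero initial velocity whose initial value has Fourier transform $(\log R)^{-1/2}|\bp|^{-2}$, smoothly cut off to $1/R\le|\bp|\le1$. As $R\to\infty$, $v_R(0)\to\infty$ while its derivatives at $0$ tend to zero. In the coherent state associated with $v+v_R$, every moment of $H$ stays bounded, but $\ip{T^\circ_{00}}=2\xi v_R(0)(\nabla^2v(0)+o(1))+O(1)$. This contradicts \eqref{eq:limitbound} unless $\xi=0$.
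\end{proof}

\begin{lemma}\label{lem:near}
As $\eps\to0$, $\Gamma^\eps$ converges pointwise, and boundedly on compact sets, to a function $\Gamma^\circ$. Moreover $\int\d t\,\chi(t/R)\Gamma^\circ(t)\to-c_l\bar E$ as $R\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:uniform}, both terms of the distribution $y\mapsto\ip{\psi,[\rho(t),j(y)]\Omega}$ have limits along the ultrafilter. By (A3) and Lemma~\ref{lem:limit}, the term in which $j$ acts on $\Omega$ tends to the corresponding free expression, with $j$ replaced by $-\lambda{:}\phi^{\circ3}{:}$. The other term and its free counterpart have Fourier transforms supported in a fixed translate of a single light cone. The same is therefore true of the difference between the limiting and free commutators. That difference vanishes at spacelike separation, so it is zero by the edge-of-the-wedge theorem. Wick's theorem now identifies the limit as
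\[
-3\lambda\,\overline{u(y)}\,\ip{\Omega,[T^\circ_{00}(t,\mathbf 0),{:}\phi^{\circ2}{:}(y)]\Omega}.
\]
As this does not depend on the ultrafilter, it is an ordinary limit.

The free two-point function is $\Delta_+=(4\pi)^{-1}(r^2-(x^0-\i0)^2)^{-1/2}$, where $r=|\bx|$. It satisfies $(\partial_0\Delta_+)^2+(\nabla\Delta_+)^2=\tfrac14\nabla^2\Delta_+^2$, whence
\[
\ip{\Omega,[T^\circ_{00}(x),{:}\phi^{\circ2}{:}(0)]\Omega}=-\frac{\i}{64\pi}\nabla^2\,\frac{\delta(x^0-r)-\delta(x^0+r)}{r}.
\]
By \eqref{eq:uniform}, convergence extends to the function $k$ of Lemma~\ref{lem:comm}(ii), which is independent of $\eps$. This proves the first assertion, with
\[
\Gamma^\circ(t)=\frac{3\i\lambda}{64\pi}\int\frac{\d^2\by}{|\by|}\Big[\nabla^2(\bar u\,\Gr f)(t-|\by|,\by)-\nabla^2(\bar u\,\Ga f)(t+|\by|,\by)\Big].
\]

Multiply by $\chi(t/R)$, integrate over $t$, and move $\nabla^2$ onto $\chi((y^0\pm r)/R)/r$, where now $r=|\by|$. This produces $\chi/r^3\mp\chi'/(Rr^2)+\chi''/(R^2r)$. The functions $\Gr f$ and $\Ga f$ are bounded, and $\int\d y^0|u|\lesssim\min(1,r^l)$. Where $r>4R$, the cutoffs confine $y$ to the regions in which $\Gr f$, respectively $\Ga f$, decreases rapidly. So the terms containing $\chi'$ and $\chi''$ are $O(R^{-1}\log R)$. Since $f$ has only positive frequencies, $Gf=\i u$, and dominated convergence gives
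\begin{equation}\label{eq:static}
\lim_{R\to\infty}\int\d t\,\chi(t/R)\Gamma^\circ(t)=-\frac{3\lambda}{64\pi}\int\d^3y\,\frac{|u(y)|^2}{|\by|^3}.
\end{equation}
By \eqref{eq:u}, Plancherel's theorem and the formula $\int_0^\infty\d z\,J_l(z)^2z^{-2}=4/(\pi(4l^2-1))$, the last integral equals $4\bar E/(4l^2-1)$.
\end{proof}

\section{Estimates for late times}\label{sect:late}

Let $\theta$ be smooth, real and supported in $[1/2,2]$, and put $\rho_{\pm t}=\int\d s\,\theta(\pm s/t)\rho(s)$. This section is devoted to the following estimate.

\begin{lemma}\label{lem:far}
Fix $\tau>0$. For small $\eps$ and $1\le t\le\tau/\eps$,
\begin{equation}\label{eq:far}
|\ip{\psi,[\rho_{\pm t},\phi(f)]\Omega}|\le C_1\eps t^{-1/2}+C_2\,\sigma_0^{3/10}\eps^2t .
\end{equation}
The constants depend on $\theta$ only through bounds on finitely many derivatives, and $C_2$ is independent of $\sigma_0$.
\end{lemma}

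We treat $\rho_t$; the argument for $\rho_{-t}$ is obtained by reflecting all the spacetime regions through the origin. By Lemma~\ref{lem:comm}(ii) we may assume that $t$ exceeds any given constant depending on $\sigma_0$. A function is called \emph{negligible} if all its Schwartz norms are $O(t^{-n})$ for every $n$. Since $\|P_ET_{\mu\nu}\Omega\|\lesssim(E+1/t)^3$, dyadic summation gives
\begin{equation}\label{eq:vac}
\|\rho_t\Omega\|\lesssim t^{-2}.
\end{equation}

\subsection*{The freely propagating part}
Define $f_s$ by $\widehat f_s=\e^{\i s\omega}\widehat f$. Fix a real $\beta\in C_0^\infty(2,3)$ of integral $1$, and set
\[
F=\int\d s\,\beta(s)f_{ts},\qquad r=\phi(f-F)\Omega .
\]
On the support of $\widehat f$, $p^2$ is comparable to $\omega$. So \eqref{eq:KL} gives
\begin{equation}\label{eq:r}
\|\phi(f-f_s)\Omega\|\lesssim\eps t^{1/2}\quad(0\le s\le3t),\qquad\|r\|\lesssim\eps t^{1/2}.
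\end{equation}
We split the quantity to be estimated into four terms:
\begin{equation}\label{eq:four}
\ip{\psi,[\rho_t,\phi(F)]\Omega}+\ip{\phi(F)\Omega,\rho_tr}-\ip{\phi(\bar f-\bar F)\psi,\rho_t\Omega}+\ip{r,\rho_tr}.
\end{equation}

For $2t\le s\le3t$, non-stationary phase shows that $f_s$ is negligible outside the set $|x^0-s|+\big||\bx|-s\big|\le t/8$. This set is spacelike to $[t/2,2t]\times\{\mathbf 0\}$, with a margin proportional to $t$. Using a rotation-invariant cutoff, we may thus write $F$ as a function supported spacelike to that segment plus a negligible function of angular momentum $l$. By Lemma~\ref{lem:comm}(ii), the first term of \eqref{eq:four} is $O(\eps t^{-n})$ for every $n$. The negligible part lies in $\Sw_0$, so the second term equals $\ip{\rho_t\Omega,\phi(\bar F)r}+O(t^{-n}\|r\|)$. This is $O(\eps t^{-3/2})$, by \eqref{eq:L2}, \eqref{eq:vac} and \eqref{eq:r}.

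For the third term, note that $\partial_sf_s=\Box k_s$, where $\widehat k_s=-\i\widehat f_s/(p^0+|\bp|)$. Since $j(\bar k_s)\Omega=0$,
\[
\phi(\partial_s\bar f_s)\psi=\phi(\partial_s\bar f_s)\phi(f-f_s)\Omega+\eps[j(\bar k_s),\phi(f_s)]\Omega .
\]
The first vector on the right has norm $O(\eps t^{1/2})$, by \eqref{eq:L2} and \eqref{eq:r}. We claim that $[j(\bar k_s),\phi(f_s)]\Omega$ has norm $O(1)$. It has bounded energy, so we may use $\|\cdot\|_{-6}$. Translate in time by $-s$. By Plancherel's theorem, the norms $\|(1+|x^0|)^n\partial^\alpha\,\cdot\,\|_{L^2}$ of the two test functions are then independent of $s$. Cut both functions smoothly into unit cubes, with centres $z$ and $z'$. By locality only pairs with $|\mathbf z-\mathbf z'|\le|z^0|+|z'^0|+C$ contribute. For these the constant in Lemma~\ref{lem:comm}(i) grows polynomially in $|z^0|+|z'^0|$. The claim follows from the Sobolev and Cauchy--Schwarz inequalities.

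Integration over $s$ now gives $\|\phi(\bar f-\bar F)\psi\|\lesssim\eps t^{3/2}$. By \eqref{eq:vac}, the third term is $O(\eps t^{-1/2})$.

\subsection*{Averaging over boosts}
The direct bound on the last term of \eqref{eq:four} is $t\|r\|^2\lesssim\eps^2t^2$, so a full power of $t$ must be gained. We first replace the worldline average by a spacetime average, borrowing the idea of Klainerman's vector field method~\cite{K85}.

Consider vectors $\phi(g)\Omega$ with
\begin{equation}\label{eq:class}
\widehat g(p)=h(p)M(t\omega),\qquad M(z)=\int\e^{\i zs}\,\d\mu(s),\qquad M(0)=0 .
\end{equation}
Here $h$ is smooth, independent of $t$ and supported in the support of $\widehat f$, and $\mu$ is a multiple of $\delta_0$ plus a density in $C_0^\infty(2,3)$. The vector $r$ has this form. Each Lorentz generator, as a vector field in $p$, maps $\omega$ to a smooth multiple of $\omega$. Hence any fixed product of generators maps $r$ to a finite sum of vectors of the form \eqref{eq:class}, \emph{with $M$ independent of $\sigma_0$ and $\sup|h|$ bounded uniformly in $\sigma_0$}.

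On the Lorentz group, a parametrix for a high power of an invariant elliptic operator gives a finite representation
\[
\Xi(1)=\sum_\alpha\int\d\Lambda\,q_\alpha(\Lambda)(X^\alpha\Xi)(\Lambda)
\]
for smooth $\Xi$. The $X^\alpha$ are products of generators of left translations, and the $q_\alpha$ are $C^{24}$ and supported close to the identity. Apply this to $\Xi(\Lambda)=\ip{r,U(\Lambda)\rho_tU(\Lambda)^{-1}r}$. The map $(\Lambda,s)\mapsto\Lambda(s,\mathbf 0)$ is a submersion for $s>0$. So $\ip{r,\rho_tr}$ is a finite sum of terms
\begin{equation}\label{eq:smeared}
\ip{r',T(W_t)r''},\qquad T(W_t)=t^{-2}\int\d^3x\,W_{\mu\nu}(x/t)T^{\mu\nu}(x),
\end{equation}
with $r',r''$ as just described. Each $W$ is a symmetric $C^{24}$ tensor depending only on $\theta$, supported where $|\bx|\le x^0/2$ and $1/4\le x^0\le4$.

\subsection*{Decomposition into sectors}
Put $\sigma_1=t^{-5/6}$; we may assume $\sigma_1\le\sigma_0$. Partition momentum space smoothly into the region $|\omega|\le2\sigma_1$, labelled by $\sigma=\sigma_1$, and the regions $\sigma/2\le|\omega|\le2\sigma$ with $\sigma=2\sigma_1,4\sigma_1,\dots$. Only $\sigma\le4\sigma_0$ occur. Subdivide each region smoothly into $O(\sigma^{-1/2})$ angular sectors of width $\sigma^{1/2}$. This gives $r'=\sum r'_i$ and $r''=\sum r''_i$, with $r''_i=\phi(g_i)\Omega$. Apply \eqref{eq:KL} with parameter $t=\sigma_1^{-6/5}$ in the lowest region and $1/\sigma$ in the others. We find
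\begin{equation}\label{eq:pieces}
\|r'_i\|^2+\|r''_i\|^2\le C\eps^2\sigma^{-6/5}\sigma^{1/2},\qquad\sum_i(\|r'_i\|+\|r''_i\|)\le C\eps t^{3/4},
\end{equation}
with $C$ independent of $\sigma_0$.

Call two pieces \emph{neighbours} if their momentum supports are less than $c\sigma_1$ apart, for a small absolute constant $c$. Each piece has boundedly many neighbours. These have comparable $\sigma$, and directions within $O(\sigma^{1/2})$ of its own. For other pairs, $\ip{r'_i,T^{\mu\nu}(x)r''_{i'}}$ is bounded by $C\|r'_i\|\|r''_{i'}\|$ and has no frequencies below $c\sigma_1$. Their total contribution to \eqref{eq:smeared} is therefore $\lesssim t(t\sigma_1)^{-24}\eps^2t^{3/2}=\eps^2t^{-3/2}$.

Now take neighbours $i,i'$ with parameter $\sigma$ and direction $\bn$. Put $e_\pm=(1,\pm\bn)$ and write $x=x^+e_++x^-e_-+x^\perp e_\perp$, so that $x^2=4x^+x^--(x^\perp)^2$. The boost $e_\pm\mapsto\sigma^{\pm1/2}e_\pm$ takes both vectors to vectors of energy $O(\sigma^{1/2})$, and $\sigma^{1/2}\ge\eps$. The energy bound and covariance of $T$ give
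\begin{equation}\label{eq:good}
|\ip{r'_i,T^{\mu\nu}(x)r''_{i'}}|\le C\sigma^{3/2}\|r'_i\|\|r''_{i'}\|
\end{equation}
for all components except $T^{++}$ and $T^{+\perp}$.

We move these two components elsewhere by using conservation, which lets us add $\partial_{(\mu}V_{\nu)}$ to $W_{\mu\nu}$ for any compactly supported $V$. Let $\zeta(x^+)$ be smooth, equal to $1$ for $x^+\ge-1$ and to $0$ for $x^+\le-2$. Take
\[
V_-=0,\qquad V_+=\zeta\int_{x^+}^\infty W_{++},\qquad V_\perp=\zeta\int_{x^+}^\infty(2W_{+\perp}+\partial_\perp V_+),
\]
the integrals being along $e_+$. Then $W$ is replaced by $W'+W''$, where $W'$ has no $++$ or $+\!\perp$ components and $W''$ is supported in
\[
\{-2\le x^+\le-1,\ x^-\ge1/16\}.
\]
Both are bounded in $C^{20}$ and have bounded support, uniformly in $\bn$. By \eqref{eq:pieces} and \eqref{eq:good}, the total contribution of the tensors $W'$ is at most
\[
Ct\sum_{\sigma\le4\sigma_0}\sigma^{-1/2}\,\sigma^{3/2}\,\eps^2\sigma^{-7/10}\le C_2\,\sigma_0^{3/10}\eps^2t,
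\]
with constants independent of $\sigma_0$.

The tensor $W''$ is handled by locality. We claim that $g_{i'}$ is negligible outside
\[
Z=\{x^0\ge-t^{9/10},\ |x^-|\le t^{9/10}\}.
\]
Each derivative of $h$ or of the partition of unity costs at most $Ct^{5/6}$. For the first condition, insert the integral for $M$ and integrate by parts in $p^0$, noting that $ts-x^0\ge t^{9/10}$ when $x^0\le-t^{9/10}$ and $s\ge0$. For the second, integrate by parts with the derivative $\partial_{e_+}$ along $e_+$ in momentum space, for which $\partial_{e_+}(p\cdot x)=2x^-$. On the sector, $\partial_{e_+}^n\omega=O(\sigma)$ for $n\ge1$. Since $t\sigma_1=t^{1/6}$ and $M'$ is a Schwartz function, $\partial_{e_+}^nM(t\omega)=O(t^{n/6})$ in every region. In both cases each integration by parts gains $t^{-1/15}$, while a fixed polynomial weight in $x$ costs only a fixed power of $t$. This proves the claim. It applies equally to the time primitive of $g_{i'}$, so by cutting off that primitive we may take the negligible part to lie in $\Sw_0$.

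On $Z$ we have $x^+\ge-2t^{9/10}$, so $Z$ is spacelike to the support of $W''(\cdot/t)$, with a margin proportional to $t$. Hence
\[
\ip{r'_i,T(W''_t)r''_{i'}}=\ip{\phi(\bar g_{i'})r'_i,T(W''_t)\Omega}+O(t^{-n}\|r'_i\|).
\]
As in \eqref{eq:vac}, $\|T(W''_t)\Omega\|\lesssim t^{-2}$. Also, $g_{i'}$ is a $\mu$-average of functions whose spatial $L^2$ norms are $\lesssim\sigma(1+\sigma|x^0-ts|)^{-2}$. So \eqref{eq:L2} gives $\|\phi(\bar g_{i'})r'_i\|\lesssim\|r'_i\|$. By \eqref{eq:pieces}, these terms sum to $O(\eps t^{-5/4})$. This completes the proof of Lemma~\ref{lem:far}.\qed

\section{Summation over scales}\label{sect:sum}

We can now prove the Theorem under (A1)--(A3). It suffices to consider real $w$. In \eqref{eq:reduction}, call the integration variable $s$ and insert
\[
1=\chi(s/R)+\sum_{t=2R,4R,\dots}\big(\chi(s/t)-\chi(2s/t)\big).
\]
If $w$ is supported in $[-\tau/2,\tau/2]$, only $t\le\tau/\eps$ contribute. For these, the functions $s\mapsto w(\eps ts)(\chi(s)-\chi(2s))$ have uniformly bounded derivatives. By Lemma~\ref{lem:far} the sum contributes at most
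\[
C_1'R^{-1/2}+C_2'\sigma_0^{3/10},
\]
with $C_2'$ independent of $\sigma_0$. Let $\eps\to0$ and then $R\to\infty$. Lemma~\ref{lem:near} gives
\[
\limsup_{\eps\to0}\Big|\eps\int\d t\,w(t)\ip{\psi,\rho^1(t)\psi}+c_l\bar E\,w(0)\Big|\le C_2'\sigma_0^{3/10},
\]
uniformly for $w$ with fixed support and bounds on a fixed number of derivatives. By (A3), $\|\psi\|\to1$, and $\eps$ times the unscaled mean energy of $\psi$ tends to $\bar E$. Now let $\sigma_0\to0$ along a sequence, choose $\eps=\eps_n$ tending to zero sufficiently fast, and normalise the vectors. This gives \eqref{eq:main}.\qed

\section{Example: the weakly coupled $\phi^4_3$ model}\label{sect:example}

It remains to verify (A1)--(A3). We return to unscaled units. The model is defined by the Euclidean action
\[
\int\d^3x\,\Big(\tfrac12\phi(-\Delta+m^2)\phi+\tfrac14\lambda\phi^4+\tfrac12\big(6\lambda^2\|C^3\|_{L^1}-3\lambda C(0)\big)\phi^2\Big)
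\]
on a periodic lattice, where $C(x)$ is the kernel of $(-\Delta+m^2)^{-1}$ and integrals denote lattice sums. Let $S$ and $U_4$ be the two-point and connected four-point functions. We use the following results, for $\lambda/m$ small. All bounds are uniform in the lattice spacing and volume.
\begin{itemize}
\item[(E1)] In the continuum and infinite-volume limit, the Schwinger functions converge to those of a Wightman theory~\cite{FO76,MS76,P77}; see also~\cite{DHYZ25}.
\item[(E2)] $\|S-C\|_{L^1}+\|S-C\|_{L^\infty}$ is bounded (\cite{BFS83b}; see also \cite[Sec.~4]{BD22}).
\item[(E3)] The skeleton inequalities~\cite{BFS83a} hold: writing $S_{xy}=S(x-y)$ and summing over the three pairings,
\begin{align*}
0&\le U_4(x_1,\dots,x_4)+6\lambda\int\d^3z\prod_{i}S_{x_iz}\\
&\le18\lambda^2\sum\iint\d^3z\,\d^3z'\,S_{x_1z}S_{x_2z}S_{zz'}^2S_{z'x_3}S_{z'x_4}.
\end{align*}
\item[(E4)] For real $g$, $\EE\,\e^{(\partial_\mu\phi)(g)}\le\exp(\tfrac12\|g\|_{L^2}^2)$~\cite{FSS76} and $\EE\,\e^{\phi(g)}\le\exp(\tfrac12\EE\,\phi(|g|)^2)$~\cite{N75}.
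\item[(E5)] Each even Schwinger function differs from the Gaussian sum over pairings by at most a constant times a sum of products of one factor $|U_4|$ and factors $S$~\cite[Prop.~12.1]{A82}. The odd ones vanish.
\end{itemize}

\subsection*{Energy bounds}
We use the method of multiple reflections~\cite{GJ87}. Let $X$ be $\phi$ or $\partial_\mu\phi$. By (E2) and (E4), $\EE\,\e^{X(g)}\le\exp(c\|g\|_{L^2}^2)$. Take real $g$ of unit $L^2$ norm supported in $0<x^0<1/E$. On the Osterwalder--Schrader space, let $L$ be the operator which translates a polynomial $\Psi$ by Euclidean time $1/E$ and multiplies it by $X(g)$. The Euclidean expression for $\ip{\Psi,(L^*L)^n\Psi}$ contains $2n$ factors $X(g_i)$, where the $g_i$ have unit norm and disjoint supports. Since $z^2\le2\cosh z$, we have $\EE\prod X(g_i)^2\le(2\e^c)^{2n}$. H\"older's inequality gives $\ip{\Psi,(L^*L)^n\Psi}\le C_\Psi(2\e^c)^n$, and the iterated Schwarz inequality gives $\|L\|^2\le2\e^c$.

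Now take $g=E\gamma(Ex^0)h(\bx)$, with a fixed nonzero $\gamma\ge0$ in $C_0^\infty(0,1)$. By homogeneity $\|L\|\lesssim E^{1/2}\|h\|_{L^2}$. Between energies $Ez$ and $Ez'$, the operator $L$ is the time-zero field $X(0,h)$ multiplied, up to a constant phase, by $\int\d s\,\gamma(s)\e^{-sz-(1-s)z'}$. This function is smooth and positive. Its reciprocal, times $\chi(z)\chi(z')$, is the Fourier transform of an integrable function. So $\chi(H/E)X(0,h)\chi(H/E)$ is an integral of the operators $\e^{\i sH/E}L\e^{\i s'H/E}$ against a fixed integrable function. This proves (A1), including the statement that $\phi$ is pointlike.

\subsection*{The two-point function}
On the lattice, integration by parts gives, for $x\ne0$,
\[
\Delta S(x)=(\mu+6\lambda^2\|C^3\|_{L^1})S(x)+\lambda U_4(x,x,x,0),
\]
where $\mu=m^2+3\lambda(S(0)-C(0))$ is bounded by (E2). By (E3), $U_4(x,x,x,0)$ equals $-6\lambda\,S^3*S$ up to $O(Q*S)$, where $Q=S\,(S^2*S^2)$. By (E2), both $Q$ and $|S^3-C^3|$ are bounded in $L^1$ and are $O(1+|x|^{-2})$. Their convolutions with $S$ are therefore $O(\log(1/|x|))$ for small $x$. With $\mathcal K=C^3-\|C^3\|_{L^1}\delta$, we obtain
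\begin{equation}\label{eq:SD}
\Delta S=\mu S-6\lambda^2\mathcal K*S+O(\log(1/|x|)).
\end{equation}

Let $g\in C_0^\infty(\R^3\setminus\{0\})$ and $g_\eps=\eps^{-3}g(\cdot/\eps)$. Then $\|\mathcal K*g_\eps\|_{L^1}=O(|\log\eps|)$. When \eqref{eq:SD} is tested against $g_\eps$, we may thus replace $S$ by $C$ on the right at a cost $O(|\log\eps|)$. Test against $g_\eps$ and against $\Delta g_\eps$, and use $\Delta C=m^2C-\delta$. In the limit (E1) this gives
\begin{equation}\label{eq:twopoint}
\begin{split}
(\Delta S)(g_\eps)&=O(\eps^{-1}|\log\eps|),\\
(\Delta^2S)(g_\eps)&=6\lambda^2C^3(g_\eps)+O(\eps^{-2}|\log\eps|).
\end{split}
\end{equation}
For $x\ne0$, $\Delta^2S(x)=\int\d\nu(s)\,s^2\e^{-\sqrt s|x|}/(4\pi|x|)$. Taking $g\ge0$ and $\eps=1/M$ proves (A2).

\subsection*{The scaling limit}
Let $C_0(x)=1/(4\pi|x|)$. At non-coincident points, (E2) and (E3) give $\eps S(\eps x)\to C_0(x)$ and
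\begin{equation}\label{eq:fourpoint}
\eps\,U_4(\eps x_1,\dots,\eps x_4)\to-6\lambda\int\d^3z\prod_iC_0(x_i-z),
\end{equation}
since the upper bound in (E3) is $O(|\log\eps|)$ at these points. By (E5), the Schwinger functions of $\phi^\eps$ tend to those of $\phi^\circ$. In Euclidean terms $j^\eps=-\eps^{-1}\Delta\phi^\eps$. So \eqref{eq:twopoint} and \eqref{eq:fourpoint} give
\[
\ip{j^\eps\phi^\eps}\to0,\qquad\ip{j^\eps j^\eps}\to6\lambda^2C_0^3,\qquad
\ip{j^\eps(x)\phi^\eps(x_1)\phi^\eps(x_2)\phi^\eps(x_3)}\to-6\lambda\prod_{i}C_0(x-x_i),
\]
as distributions at non-coincident points. These limits are the corresponding Schwinger functions of $-\lambda{:}\phi^{\circ3}{:}$.

By (A1) and (A2), the Wightman functions of the fields $\partial_\mu\phi^\eps$, with $j^\eps$ allowed in the first and last positions, are tempered uniformly in $\eps$. They obey the spectrum condition, so every limit point is determined by its Schwinger functions. Hence the Wightman functions corresponding to all the limits above converge, when $\phi^\eps$ is smeared with functions in $\Sw_0$. This gives the first part of (A3).

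Finally, ${:}\phi^{\circ3}{:}(k)\Omega$ can be approximated in any norm $\|\cdot\|_s$ by vectors $A^\circ\Omega$ with $A$ odd and of degree at most three. For integer $s\ge0$, $\|(j^\eps(k)-A^\eps)\Omega\|_s^2$ is a finite sum of the Wightman functions just considered, so it converges to its free value. This proves the second part of (A3), and completes the proof of the Theorem.\qed

\section{Remarks on the mechanism}\label{sect:remarks}

Formula \eqref{eq:static} has a simple interpretation. The centrifugal barrier keeps the particle away from the axis, so its own energy density vanishes there. Through the interaction, it presents the vacuum fluctuations with a repulsive potential $V=6\lambda|u|^2$. To first order, a static potential produces an energy density $-\int\d^2\by\,V/(128\pi|\by|^3)$ at the origin. This is vacuum polarisation of the kind found by Olum and Graham, with a single particle in place of their wall. Unlike a wall of fixed thickness, the particle can be brought arbitrarily close to the observer, at distance about $l/E$, without its positive energy reaching the worldline.

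At order $E$ the pulse in \eqref{eq:main} has no positive companion at any finite time. This contrasts with the `quantum interest' paid by free fields~\cite{FR99}. The vectors $\psi_n$ have energy at most $3E_n$, so the Theorem also excludes state-dependent lower bounds of the form $-C\ip{(1+H)^\alpha}_\psi$ with $\alpha<1$.

Two limitations should be noted. First, Lemma~\ref{lem:limit} shows that the dimension bound selects minimal coupling at short distances, which is the coupling for which \eqref{eq:FE} holds. The usual free stress tensor satisfies this bound, and the terms added by the interaction have lower dimension, but we make no claim about nonminimally coupled tensors. Second, the negative energy is found only on the axis, and the region free of the particle shrinks as $E$ grows. The result therefore does not exclude QEIs in which the energy density is averaged over space as well as time.

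\begin{thebibliography}{99}
\bibitem{A82} M. Aizenman, Commun. Math. Phys. \textbf{86}, 1 (1982).
\bibitem{BD22} R. Bauerschmidt and B. Dagallier, \emph{Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures}, arXiv:2202.02295.
\bibitem{BCF13} H. Bostelmann, D. Cadamuro and C.J. Fewster, Phys. Rev. D \textbf{88}, 025019 (2013).
\bibitem{BF09} H. Bostelmann and C.J. Fewster, Commun. Math. Phys. \textbf{292}, 761 (2009).
\bibitem{BFS83a} D.C. Brydges, J. Fr\"ohlich and A.D. Sokal, Commun. Math. Phys. \textbf{91}, 117 (1983).
\bibitem{BFS83b} D.C. Brydges, J. Fr\"ohlich and A.D. Sokal, Commun. Math. Phys. \textbf{91}, 141 (1983).
\bibitem{DHYZ25} P. Duch, M. Hairer, J. Yi and W. Zhao, \emph{Ergodicity of infinite volume $\Phi^4_3$ at high temperature}, arXiv:2508.07776.
\bibitem{E63} H. Epstein, Nuovo Cimento \textbf{27}, 886 (1963).
\bibitem{EGJ65} H. Epstein, V. Glaser and A. Jaffe, Nuovo Cimento \textbf{36}, 1016 (1965).
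\bibitem{EF07} S.P. Eveson and C.J. Fewster, \emph{Mass dependence of quantum energy inequality bounds}, J. Math. Phys. \textbf{48}, 093506 (2007).
\bibitem{FO76} J. Feldman and K. Osterwalder, Ann. Phys. \textbf{97}, 80 (1976).
\bibitem{F12} C.J. Fewster, \emph{Lectures on quantum energy inequalities}, arXiv:1208.5399.
\bibitem{FE98} C.J. Fewster and S.P. Eveson, Phys. Rev. D \textbf{58}, 084010 (1998).
\bibitem{FH05} C.J. Fewster and S. Hollands, Rev. Math. Phys. \textbf{17}, 577 (2005).
\bibitem{FO08} C.J. Fewster and L.W. Osterbrink, J. Phys. A \textbf{41}, 025402 (2008).
\bibitem{FR03} C.J. Fewster and T.A. Roman, Phys. Rev. D \textbf{67}, 044003 (2003).
\bibitem{FlR25} J.R. Fliss and A. Rolph, \emph{Curious QNEIs from QNEC}, arXiv:2510.26247.
\bibitem{FHR02} L.H. Ford, A.D. Helfer and T.A. Roman, Phys. Rev. D \textbf{66}, 124012 (2002).
\bibitem{FR97} L.H. Ford and T.A. Roman, Phys. Rev. D \textbf{55}, 2082 (1997).
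\bibitem{FR99} L.H. Ford and T.A. Roman, Phys. Rev. D \textbf{60}, 104018 (1999).
\bibitem{FH81} K. Fredenhagen and J. Hertel, Commun. Math. Phys. \textbf{80}, 555 (1981).
\bibitem{FC22} M.B. Fr\"ob and D. Cadamuro, \emph{A quantum energy inequality in the sine-Gordon model}, arXiv:2212.07377.
\bibitem{FSS76} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys. \textbf{50}, 79 (1976).
\bibitem{GJ87} J. Glimm and A. Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed. (Springer, 1987).
\bibitem{H90} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed. (Springer, 1990).
\bibitem{K85} S. Klainerman, Comm. Pure Appl. Math. \textbf{38}, 321 (1985).
\bibitem{MS76} J. Magnen and R. S\'en\'eor, Ann. Inst. H. Poincar\'e A \textbf{24}, 95 (1976).
\bibitem{N75} C.M. Newman, Z. Wahrsch. Verw. Gebiete \textbf{33}, 75 (1975).
\bibitem{OG03} K.D. Olum and N. Graham, \emph{Static negative energies near a domain wall}, Phys. Lett. B \textbf{554}, 175 (2003).
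\bibitem{P77} Y.M. Park, J. Math. Phys. \textbf{18}, 354 (1977).
\end{thebibliography}

\end{document}
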